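\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\h}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\fti}{\{f_i\}_{i\in I}}
\newcommand{\ftj}{\{f_i\}_{i\in J}}
\newcommand{\ftu}{\{f_i\}_{i=1}^{\infty}}
\newcommand{\ytu}{\{y_i\}_{i=1}^{\infty}}
\newcommand{\fct}{|\langle f,f_i\rangle|^2}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Short proofs of two theorems on Riesz bases in frames and
Banach spaces without a copy of $c_0$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casazza and Christensen showed that a Hilbert space frame contains a Riesz
basis whenever each of its subfamilies is a frame for its closed span. We give
a short proof, in which finitely many vectors are protected and the others are
discarded one at a time as long as completeness survives. We also shorten the
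proof of their characterization of Banach spaces without a copy of $c_0$, and
deduce their version of Holub's theorem on near-Riesz bases.
\end{abstract}

\section{Introduction.}

Throughout, $\h\neq\{0\}$ is a separable Hilbert space, real or complex. Recall
that $\fti\subseteq\h$ is a {\it frame} for $\h$ when there are constants
$A,B>0$ with
$$ A\|f\|^2\le\sum_{i\in I}\fct\le B\|f\|^2,\qquad f\in\h. $$
The upper inequality alone makes $\sum_{i\in I}c_if_i$ unconditionally
convergent for $\{c_i\}\in\ell^2(I)$, and makes the {\it synthesis operator}
$$ T:\ell^2(I)\to\h,\qquad T\{c_i\}=\sum_{i\in I}c_if_i $$
bounded. Given the upper inequality, the family is a frame exactly when $T$ is
onto, and a {\it Riesz basis} exactly when $T$ is bijective [C2]. We need
nothing else from frame theory.

A frame need not contain a Riesz basis, as shown by Seip [Se] and by Casazza
and Christensen [CC2]. Christensen [C1] proved that it does contain one if all
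its subfamilies are frames for their closed spans with a common lower bound.
The main frame theorem of [CC1] removes the requirement of a common bound. The
proof there combines a uniform tail estimate on finite-dimensional subspaces
with an inductive construction. It then projects away a finite-dimensional
subspace, applies the theorem of [C1] to the projected family, and lifts and
extends the resulting basis. Casazza [Ca] later shortened the proof of the
theorem of [C1]. He also described all frames satisfying the weaker hypothesis,
but that description takes the theorem of [CC1] as its starting point.

Section 2 gives a direct proof. Two ideas come from the earlier work: thinning
a frame while keeping a lower bound [C1], and obtaining a uniform bound after
finitely many indices have been fixed [CC1, Proposition 2.3]. The simplification
is to consider {\it complete} subfamilies only. Their lower bounds are all
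measured on the same space, so they can only decrease when vectors are removed.
As a result we need no uniform tail estimate, no projection and no extension
step, and we do not use the theorem of [C1].

Section 3 treats the other main result of [CC1]. It characterizes the Banach
spaces without a copy of $c_0$, and it sharpens a theorem of Holub [H] on
{\it near-Riesz bases}, the frames which become Riesz bases when finitely many
vectors are deleted. Liu and Zheng [LZ] have related results for Schauder
frames. We begin with the same blocks as [CC1], but multiply them by an
arbitrary null sequence. This makes the second blocking in [CC1], and the
estimates that go with it, unnecessary. The classical theorem of Bessaga and
Pe\l czy\'nski [BP] that finishes the argument is proved here as well.

\section{Finding a Riesz basis inside a frame.}

Let $\fti$ be a frame for $\h$. Since $\h$ is separable, only countably many
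$f_i$ are non-zero, and a finite frame clearly contains a basis. We may
therefore take $I=\N$. Call a set $J\subseteq\N$ {\it complete} if
$\overline{\spn}\ftj=\h$, and put
$$ A(J)=\inf_{\|f\|=1}\ \sum_{i\in J}\fct . $$
Then $A(K)\le A(J)$ for $K\subseteq J$. The family $\ftj$ is a frame for $\h$
exactly when $A(J)>0$, and in that case $J$ is complete. If every subfamily is
a frame for its closed span, then in particular
$$ A(J)>0\quad\mbox{for every complete set }J. \eqno(*) $$
This is the only part of the hypothesis that we use.

\head{Proposition 2.1:} {\it If $(*)$ holds, there are $\epsilon>0$, a complete
set $J$ and a finite set $F\subseteq J$ such that $A(K)\ge\epsilon$ for every
complete $K$ with $F\subseteq K\subseteq J$.}

\head{Proof:} Suppose not, and start with $F_0=\emptyset$, $J_0=\N$. Given a
finite subset $F_{n-1}$ of a complete set $J_{n-1}$, there is then a complete
set $J_n$ with
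$$ F_{n-1}\subseteq J_n\subseteq J_{n-1},\qquad A(J_n)<1/n . $$
Since $J_n$ is complete, we can enlarge $F_{n-1}$ to a finite set
$F_n\subseteq J_n$ such that each of $f_1,\dots,f_n$ is within distance $1/n$
of $\spn\{f_i\}_{i\in F_n}$.

The set $K=\bigcup_nF_n$ is complete, because the closed span of
$\{f_i\}_{i\in K}$ contains every $f_j$. But $K\subseteq J_n$ for all $n$, so
$A(K)=0$. This contradicts $(*)$. \eop

\head{Theorem 2.2:} {\it A frame satisfying $(*)$ contains a Riesz basis for
$\h$. In particular, so does any frame whose subfamilies are all frames for
their closed spans.}

\head{Proof:} Take $\epsilon,J,F$ from Proposition 2.1 and let $K_0=J$. For
$n=1,2,\dots$, put $K_n=K_{n-1}\setminus\{n\}$ if $n\notin F$ and this set is
complete; otherwise put $K_n=K_{n-1}$. Each $K_n$ is complete and lies between
$F$ and $J$, so $A(K_n)\ge\epsilon$. Let $K=\bigcap_nK_n$. For every unit
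vector $f$, the convergence of $\sum_i\fct$ gives
$$ \sum_{i\in K}\fct=\lim_{n\to\infty}\sum_{i\in K_n}\fct\ge\epsilon . $$
Hence $K$ is complete.

If $n\in K\setminus F$, then $n$ was kept because $K_{n-1}\setminus\{n\}$ is
not complete. So every complete subset of $K$ contains $K\setminus F$. Thus $K$
has only finitely many complete subsets, and we can choose a minimal one, $L$.
By $(*)$, $\{f_i\}_{i\in L}$ is a frame for $\h$. A relation
$\sum_{i\in L}c_if_i=0$ with some $c_j\neq0$ would make $L\setminus\{j\}$
complete. Therefore the synthesis operator of $\{f_i\}_{i\in L}$ is injective,
and this family is a Riesz basis. \eop

The proof is now finished, and the rest of the section comments on it. An
example from [CC1] shows why the set $F$ has to be protected.

\head{Example:} Let $\{e_i\}_{i=1}^\infty$ be an orthonormal basis, and list the
frame of that example in the order
$$ e_2+2^{-2}e_1,\ \ e_2,\ \ e_3+2^{-3}e_1,\ \ e_3,\ \ \dots $$
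With nothing protected, the procedure above discards the first vector of every
pair. Each stage is complete, but the limit $\{e_i\}_{i\ge2}$ is not. With the
first pair protected, the limit is the Riesz basis
$\{e_2+2^{-2}e_1\}\cup\{e_i\}_{i\ge2}$.

\medskip
Condition $(*)$ looks weaker than the hypothesis of [CC1], but Theorem 2.2
shows that the two are equivalent.

\head{Corollary 2.3:} {\it If a frame satisfies $(*)$, then each subfamily
$\ftj$ is a frame for its closed span $V$.}

\head{Proof:} We may assume $V\neq\h$. Let $Q$ be the orthogonal projection
onto $V^\perp$. If $L\subseteq\N\setminus J$ and $\{Qf_i\}_{i\in L}$ is complete
in $V^\perp$, then $J\cup L$ is complete. So $\{f_i\}_{i\in J\cup L}$ is a frame
for $\h$, and restricting its frame inequalities to $V^\perp$ shows that
$\{Qf_i\}_{i\in L}$ is a frame for $V^\perp$. Thus $\{Qf_i\}_{i\notin J}$ is a
frame for $V^\perp$ satisfying $(*)$. By Theorem 2.2 we can choose $L$ so that
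$\{Qf_i\}_{i\in L}$ is a Riesz basis for $V^\perp$. Write any $f\in V$ as
$\sum_{i\in J\cup L}c_if_i$ with square summable coefficients. Applying $Q$
gives $c_i=0$ for $i\in L$. Hence the synthesis operator of $\ftj$ maps onto
$V$. \eop

\head{Remark:} Theorem 2.2 can also be derived from a much deeper result, the
completeness theorem of Lyons for determinantal probability measures
[L, Theorem 7.11]. Applied to $\ker T$ and to its orthogonal complement, it
yields a random subfamily which is almost surely complete and has an injective
synthesis operator. We make no use of this.

\section{Near-Riesz bases and Banach spaces without a copy of $c_0$.}

We call a sequence $\ytu$ in a Banach space {\it unconditional} if every
convergent series $\sum a_iy_i$ converges unconditionally. The two theorems
below are Theorems 3.1 and 3.2 of [CC1]. Both require the vectors to be
non-zero, as the sequence $e_1,0,e_2,0,\dots$ shows; this convention is left
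implicit in [CC1].

\head{Theorem 3.1:} {\it Among frames $\ftu$ of non-zero vectors in $\h$, the
unconditional ones are precisely the near-Riesz bases.}

\medskip
Holub [H] obtained this when $\inf_i\|f_i\|>0$. The general case follows from
a statement about Banach spaces.

\head{Theorem 3.2:} {\it For a Banach space $X$, these two conditions are
equivalent:

\smallskip\noindent
(1) $X$ contains no isomorphic copy of $c_0$.

\smallskip\noindent
(2) Every unconditional sequence $\ytu$ of non-zero vectors in $X$ has a tail
$\{y_i\}_{i=n_0}^\infty$ which is an unconditional basis for its closed span.}

\head{Proof of Theorem 3.1:} For a near-Riesz basis, convergence of
$\sum c_if_i$ forces $\{c_i\}\in\ell^2$, and then the convergence is
unconditional. Conversely, let the frame be unconditional. Since $\h$ is
reflexive, it satisfies (1), so some tail $\{f_i\}_{i=n_0}^\infty$ is a basis
for its closed span. An element of $\ker T$ is then determined by its first
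$n_0-1$ coordinates, so $\dim\ker T<\infty$. Suppose $c\in\ker T$ and
$c_j\ne0$. Subtracting a multiple of $c$ removes $f_j$ from any expansion.
Deleting $f_j$ therefore leaves the synthesis operator onto, and lowers the
dimension of its kernel by one. Finitely many such deletions leave a Riesz
basis. \eop

For Theorem 3.2 we use the Banach--Steinhaus theorem and two textbook facts
[AK]. First, a series converges unconditionally if and only if all its
subseries converge. Second, non-zero vectors $y_i$ form an unconditional basis
for their closed span if and only if there is a constant $C$ with
$$ \Big\|\sum_{i\in E}a_iy_i\Big\|\le C\,\Big\|\sum_{i\in F}a_iy_i\Big\|
\eqno(**) $$
for all finite sets $E\subseteq F$ and all scalars $a_i$.

The next lemma is due to Bessaga and Pe\l czy\'nski [BP]. We prove it by the
sign-change device from James's theorem on the distortion of $c_0$ [J].

\head{Lemma 3.3:} {\it Let $z_1,z_2,\dots$ be unit vectors in $X$ such that
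$\sum t_kz_k$ converges for every $t\in c_0$. Then $X$ contains a copy of
$c_0$.}

\head{Proof:} By the Banach--Steinhaus theorem, $Ut=\sum t_kz_k$ defines a
bounded operator $U:c_0\to X$. Let $\alpha_n$ be the norm of its restriction to
the sequences supported in $[n,\infty)$. The numbers $\alpha_n$ decrease to a
limit $\alpha\ge1$. Fix $n$ with $\alpha_n\le\frac54\alpha$. Choose successively
unit vectors $v_1,v_2,\dots\in c_0$ with disjoint finite supports in
$[n,\infty)$ and with $\|Uv_j\|\ge\frac34\alpha$. Their closed span is isometric
to $c_0$. If a finite sum $v=\sum s_jv_j$ has norm one, then $|s_m|=1$ for some
$m$, and $v-2s_mv_m$ has norm one too. Hence
$$ \|Uv\|\ge2\|Uv_m\|-\|U(v-2s_mv_m)\|
\ge\tfrac32\alpha-\tfrac54\alpha=\tfrac14\alpha . $$
So $U$ is an isomorphism on the closed span of the $v_j$. \eop

\head{Proof of Theorem 3.2:} $(2)\Rightarrow(1)$: We use the example of [CC1].
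Suppose $\{e_n\}\subseteq X$ is equivalent to the unit vector basis of $c_0$,
and let $\ytu$ be $e_1,e_1,e_2,e_2,\dots$. The series $\sum a_iy_i$ converges
exactly when $a_i\to0$, and then all its subseries converge. So $\ytu$ is
unconditional, while none of its tails is linearly independent.

\medskip\noindent
$(1)\Rightarrow(2)$: Let $\ytu$ be an unconditional sequence of non-zero
vectors, and suppose that $(**)$ fails on every tail, for every $C$. Then every
tail contains a finite linear combination whose largest subsum has norm more
than $2^k$ times that of the whole sum. Normalizing this largest subsum, we
obtain successively finite sets $F_k$ with $\max F_k<\min F_{k+1}$, and scalars
$a_i$, such that
$$ \Big\|\sum_{i\in F_k}a_iy_i\Big\|\le2^{-k},\qquad
\max_{E\subseteq F_k}\Big\|\sum_{i\in E}a_iy_i\Big\|=1 . $$
Let $E_k\subseteq F_k$ attain the maximum, and put $z_k=\sum_{i\in E_k}a_iy_i$.

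Given $t\in c_0$, set $b_i=t_ka_i$ for $i\in F_k$, and $b_i=0$ outside
$\bigcup_kF_k$. The partial sums of $\sum b_iy_i$ at the ends of the blocks
$F_k$ converge, since $\sum|t_k|2^{-k}<\infty$. A partial sum ending inside the
$k$-th block differs from the one at the end of that block by a vector of norm
at most $|t_k|$, which tends to $0$. So $\sum b_iy_i$ converges, and by
hypothesis it converges unconditionally. Its subseries over $\bigcup_kE_k$
therefore converges, and hence so does $\sum t_kz_k$. By Lemma 3.3, $X$ contains
a copy of $c_0$, contrary to (1). \eop

\begin{center}
{\large References:}
\end{center}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[AK] Albiac, F. and Kalton, N.J.: {\it Topics in Banach space theory.}
Graduate Texts in Mathematics 233, Springer, 2006.

[BP] Bessaga, C. and Pe\l czy\'nski, A.: {\it On bases and unconditional
convergence of series in Banach spaces.} Studia Math. {\bf 17} (1958),
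p.~151--164.

[Ca] Casazza, P.G.: {\it Characterizing Hilbert space frames with the subframe
property.} Illinois J. Math. {\bf 41} (1997). arXiv:math/9811149.

[CC1] Casazza, P.G. and Christensen, O.: {\it Hilbert space frames containing a
Riesz basis and Banach spaces which have no subspace isomorphic to $c_0$.}
J. Math. Anal. Appl. {\bf 202} (1996). arXiv:math/9509214.

[CC2] Casazza, P.G. and Christensen, O.: {\it Frames containing a Riesz basis
and preservation of this property under perturbations.} SIAM J. Math. Anal.
{\bf 29} (1998). arXiv:math/9509215.

[C1] Christensen, O.: {\it Frames containing a Riesz basis and approximation of
the frame coefficients using finite-dimensional methods.} J. Math. Anal. Appl.
{\bf 199} (1996), p.~256--270.

[C2] Christensen, O.: {\it An introduction to frames and Riesz bases.} Second
edition, Birkh\"auser, 2016.

[H] Holub, J.: {\it Pre-frame operators, Besselian frames and near-Riesz bases
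in Hilbert spaces.} Proc. Amer. Math. Soc. {\bf 122} (1994), p.~779--785.

[J] James, R.C.: {\it Uniformly non-square Banach spaces.} Ann. of Math.
{\bf 80} (1964), p.~542--550.

[LZ] Liu, R. and Zheng, B.: {\it A characterization of Schauder frames which
are near-Schauder bases.} J. Fourier Anal. Appl. {\bf 16} (2010).
arXiv:1002.3851.

[L] Lyons, R.: {\it Determinantal probability measures.} Publ. Math. Inst.
Hautes \'Etudes Sci. {\bf 98} (2003), p.~167--212.

[Se] Seip, K.: {\it On the connection between exponential bases and certain
related sequences in $L^2(-\pi,\pi)$.} J. Funct. Anal. {\bf 130} (1995),
p.~131--160.

\end{document}
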